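\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[Sharp bounds for dynamic colourings]{Asymptotically sharp bounds for dynamic colourings of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper colouring of a graph $G$ is \emph{dynamic} if every vertex of degree at least two sees two colours on its neighbours, and $\chi_2(G)$ denotes the fewest colours in such a colouring.

Bowler, Erde, Lehner, Merker, Pitz and Stavropoulos refuted a conjecture of Montgomery by finding regular graphs with $\chi(G)=n$ and $\chi_2(G)=2n$ for all $n\geq 2$. We determine how far the conjecture fails in terms of the degree: the maximum of $\chi_2(G)-\chi(G)$ over $d$-regular graphs is $\log d+O(\log\log d)$. We also show that the least degree of a regular graph with $\chi(G)=n$ and $\chi_2(G)=2n$ is $n^{(1+o(1))n}$.
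\end{abstract}

\maketitle

\section{Introduction}
All graphs in this paper are finite and simple, and all logarithms are natural. A proper colouring of a graph $G$ is \emph{$r$-dynamic} if the neighbourhood $N(v)$ of each vertex $v$ receives at least $\min\{r,|N(v)|\}$ colours. The minimum number of colours in such a colouring is the \emph{$r$-dynamic chromatic number} $\chi_r(G)$, and for $r=2$ one speaks of \emph{dynamic} colourings. These notions are due to Montgomery \cite{M01}; see \cite{CFLX22} for a survey.

Montgomery conjectured that $\chi_2(G)\leq\chi(G)+2$ whenever $G$ is regular. In other words, he conjectured that
\[
f(d):=\max\{\chi_2(G)-\chi(G) \,:\, G \text{ is $d$-regular}\}
\]
never exceeds $2$. Alishahi \cite{A11} proved that regular graphs satisfy $\chi_2(G)\leq 2\chi(G)$, and that $f(d)\leq 14.06\log d+1$. He later lowered the constant to $6$ \cite{A12}, and Taherkhani \cite{T16} obtained $f(d)\leq\lceil e\log(d^2+1)+e\rceil$, which is about $5.437\log d$.

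The conjecture was disproved by Bowler, Erde, Lehner, Merker, Pitz and Stavropoulos \cite{BELMPS17}, who constructed a regular graph with $\chi(G)=n$ and $\chi_2(G)=2n$ for every $n\geq2$. Their graphs have degree $d=n^{(2+o(1))n}$, so for these degrees they give $f(d)\geq(\frac12-o(1))\log d/\log\log d$. Our main result improves both the lower and the upper bound, and determines $f$ asymptotically.

\begin{theorem}\label{t:gap}
There is a constant $C$ such that for all sufficiently large $d$,
\[
\log d-9\log\log d\;\leq\; f(d)\;\leq\;\log d+C\log\log d .
\]
\end{theorem}

We also show that the extreme case $\chi_2(G)=2\chi(G)$ already occurs at roughly the square root of the degree used in \cite{BELMPS17}, and that this exponent is best possible.

\begin{theorem}\label{t:degree}
For every $n\geq 2$ and every $d\geq 3n^{n+4}$, there exists a $d$-regular graph $G$ with $\chi(G)=n$ and $\chi_2(G)=2n$. If $n$ is sufficiently large and $d\leq\big(\frac{n}{20\log n}\big)^n$, then there is no such graph.
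\end{theorem}

For general $r$, Taherkhani \cite{T16} showed that a $d$-regular graph satisfies $\chi_r(G)\leq\chi(G)+(r-1)\lceil e\log(2er(d^2+1))\rceil$, provided that $2\leq r\leq d/\log(2er(d^2+1))$. We replace the product of $r$ and $\log d$ by their maximum, and allow $r$ to be linear in $d$.

\begin{theorem}\label{t:r}
For every $\varepsilon>0$ there is a constant $C$ such that, if $r\geq2$ and $G$ is $d$-regular with $d\geq Cr$, then
\[
\chi_r(G)\leq\chi(G)+\max\{(1+\varepsilon)\log d,\;Cr\}.
\]
\end{theorem}

Since $\chi_r\geq\chi_2$ and $\chi_r(K_{d,d})=2r$ for $r\leq d$, the largest value of $\chi_r(G)-\chi(G)$ in this range is $\Theta(r+\log d)$. It is $(1+o(1))\log d$ whenever $2\leq r=o(\log d)$.

As in \cite{A11,T16}, the upper bounds come from \emph{total dominating sets}, that is, sets of vertices meeting every neighbourhood. Following \cite{BELMPS17}, let $\gamma(G)$ be the least chromatic number of a subgraph induced by a total dominating set of $G$. Payan showed that $\gamma$ is unbounded on regular graphs (see \cite{BELMPS17} for the history), and the graphs of \cite{BELMPS17} satisfy $\gamma(G)=\chi(G)$. Our proofs give the sharp forms of these statements as well.

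\begin{theorem}\label{t:gamma}
The maximum of $\gamma(G)$ over $d$-regular graphs is $\log d+O(\log\log d)$. The least degree of a regular graph with $\chi(G)=\gamma(G)=n$ is $n^{(1+o(1))n}$.
\end{theorem}

\section{Construction of the examples}\label{s:construction}
Throughout this section we fix integers $n\geq2$, $0\leq t<n$ and $d$ with
\begin{equation}\label{e:d}
d\geq n^5+2n^4\Big(\frac{n}{n-t}\Big)^n .
\end{equation}
We shall find a $d$-regular graph $G$ with $\chi(G)=n$, $\chi_2(G)>n+t$ and $\gamma(G)>t$.

The starting point is the construction of \cite{BELMPS17}: many complete $n$-partite graphs, and extra vertices that each see corresponding parts in $n$ of them. We make two changes. First, we link the $n$-partite graphs by matchings, so that a colour which fills one part is excluded from all non-corresponding parts. This costs little in degree and removes the need for a pigeonhole argument on the colours. (Alishahi \cite{A12} used unique colourability in a related way to obtain $\chi_2>\chi$.) Second, we attach extra vertices only for a sparse family of $n$-sets.

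Let $m:=n^3$.

\begin{lemma}\label{l:family}
There is a family $\cX$ of at most $2m\big(\frac n{n-t}\big)^n+1$ subsets of $[m]$, each of size $n$, such that every $W\subseteq[m]$ with $|W|\geq (n-t)m/n$ contains a member of $\cX$.
\end{lemma}
\begin{proof}
Let $u:=(n-t)m/n\geq n^2$. A uniformly random $n$-subset of $[m]$ lies in a given set $W$ of size at least $u$ with probability at least
\[
\prod_{i=0}^{n-1}\frac{u-i}{m}\geq\Big(\frac um\Big)^n\Big(1-\frac{n(n-1)}{2u}\Big)\geq\frac12\Big(\frac{n-t}{n}\Big)^n .
\]
Choose $\lceil 2m(\frac n{n-t})^n\rceil$ such subsets independently. The expected number of sets $W$ of size at least $u$ containing none of them is at most $2^me^{-m}<1$.
\end{proof}

Let $\ell:=\lceil d/n\rceil$. The graph $H$ has vertices $v_{i,j,k}$ for $(i,j,k)\in[n]\times[\ell]\times[m]$, where
\[
v_{i,j,k}\text{ is adjacent to }v_{i',j',k'}\quad\Longleftrightarrow\quad i\neq i'\text{ and }(j=j'\text{ or }k=k').
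\]
We call $Y_{i,k}:=\{v_{i,j,k}:j\in[\ell]\}$ a \emph{part}. For each $i\in[n]$ and $X\in\cX$, the graph $H$ has one further vertex $s_{i,X}$, whose neighbours are any $d$ of the $n\ell$ vertices in $\bigcup_{k\in X}Y_{i,k}$.

\begin{lemma}
$H$ has maximum degree $d$, and $\chi(H)=n$.
\end{lemma}
\begin{proof}
Each $s_{i,X}$ has degree $d$. By \eqref{e:d}, each $v_{i,j,k}$ has degree at most
\[
(n-1)(\ell-1+m)+|\cX|\leq d-\frac dn+n^4+2n^3\Big(\frac n{n-t}\Big)^n\leq d .
\]
The vertices $v_{1,1,1},\dots,v_{n,1,1}$ form a clique. Colouring $v_{i,j,k}$ with $i$ and $s_{i,X}$ with $i+1$ modulo $n$ gives a proper $n$-colouring.
\end{proof}

The remaining degrees are raised by a standard doubling argument.

\begin{lemma}\label{l:regular}
For $q\geq2$, every $q$-colourable graph of maximum degree at most $\Delta$ is an induced subgraph of a $q$-colourable $\Delta$-regular graph.
\end{lemma}
\begin{proof}
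Take two copies of the graph, shift the colours cyclically in the second, and join the two copies of each vertex of degree less than $\Delta$. Repeat this until the minimum degree is $\Delta$.
\end{proof}

Let $G$ be an $n$-colourable $d$-regular graph containing $H$. Then $\chi(G)=n$, and each $s_{i,X}$ has the same neighbours in $G$ as in $H$.

\begin{lemma}\label{l:dynamic}
$\chi_2(G)>n+t$.
\end{lemma}
\begin{proof}
Let $c$ be a proper colouring of $G$ with at most $n+t$ colours. For $i\in[n]$, let $P_i$ be the set of colours $\alpha$ such that $c(Y_{i,k})=\{\alpha\}$ for some $k$. If $i'\neq i$, then every vertex $v_{i',j,k'}$ has the neighbour $v_{i,j,k}$ in $Y_{i,k}$, for every $k$. Hence no colour of $P_i$ appears on a part $Y_{i',k'}$ with $i'\neq i$.

For fixed $k$ the parts $Y_{1,k},\dots,Y_{n,k}$ are completely joined to one another. It follows that the $n$ non-empty sets
\[
C_{i,k}:=P_i\cup c(Y_{i,k}),\qquad i\in[n],
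\]
are pairwise disjoint, so at least $n-t$ of them are singletons. By averaging, there is an $i$ for which $W:=\{k:|C_{i,k}|=1\}$ has size at least $(n-t)m/n$. For $k\in W$ the part $Y_{i,k}$ is monochromatic, so its colour lies in $P_i$, and is therefore the only element of $P_i$. Thus all the parts $Y_{i,k}$ with $k\in W$ have the same colour. By Lemma~\ref{l:family} some $X\in\cX$ is contained in $W$, and the neighbourhood of $s_{i,X}$ is monochromatic.
\end{proof}

\begin{lemma}\label{l:gamma}
$\gamma(G)>t$.
\end{lemma}
\begin{proof}
If $\chi(G[S])\leq t$, then for each $k$ the set $S$ meets at most $t$ of the parts $Y_{1,k},\dots,Y_{n,k}$. So for some $i$ it misses $Y_{i,k}$ for at least $(n-t)m/n$ values of $k$. These values include a set $X\in\cX$, and $s_{i,X}$ has no neighbour in $S$.
\end{proof}

\section{Total dominating sets of small chromatic number}\label{s:upper}
We use two standard tools; see for instance \cite{AS16,MR02}. The first is a form of Bernstein's inequality. If $X$ is a sum of independent $\{0,1\}$-valued random variables, with mean $\mu$ and variance at most $V$, then for $x>0$,
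\begin{equation}\label{e:bernstein}
\max\{\Prob(X\geq\mu+x),\ \Prob(X\leq\mu-x)\}\leq\exp\Big(-\frac{x^2}{2V+x}\Big).
\end{equation}
The second is the Lov\'asz Local Lemma, in the following form. When applying it we ignore events that cannot occur.

\begin{lemma}\label{l:lll}
Given a collection of independent random variables, consider finitely many events, each determined by a specified non-empty set of at most $a$ of the variables. Suppose that for each variable, the probabilities of the events involving it sum to at most $1/(4a)$. Then with positive probability none of the events occurs.
\end{lemma}
\begin{proof}
Put $x_A:=2\Prob(A)$. The sum of $x_B$ over the events $B$ sharing a variable with $A$ is at most $1/2$. Hence $\Prob(A)\leq x_A\prod_B(1-x_B)$, which is the hypothesis of the general Local Lemma.
\end{proof}

From now on $G$ is an arbitrary $d$-regular graph, and $d$ is sufficiently large. We choose our dominating sets in two stages, the first of which only shrinks the neighbourhoods. Two-stage applications of the Local Lemma were used to obtain sharp constants for domatic partitions in \cite{FHKS02} and for coupon colourings in \cite{CKTV15}.

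\begin{lemma}\label{l:thin}
If $(\log d)^4\leq M<d$, then there is a set $U\subseteq V(G)$ such that
\[
\Big(1-\frac1{\log d}\Big)M\leq|N_G(w)\cap U|\leq M\qquad\text{for all }w\in V(G).
\]
\end{lemma}
\begin{proof}
Put each vertex into $U$ independently with probability $(1-\frac1{2\log d})M/d$. By \eqref{e:bernstein}, the condition fails at $w$ with probability at most $2\exp(-(\log d)^2/12)\leq1/(4d^2)$. Now apply Lemma~\ref{l:lll} with $a=d$.
\end{proof}

For the rest of this section let
\[
M:=\lceil(\log d)^4\rceil\qquad\text{and}\qquad L:=\lceil\log d+4\log M\rceil,
\]
and fix $U$ as in Lemma~\ref{l:thin}. Since $L\leq2\log d$, every $w\in V(G)$ satisfies
\begin{equation}\label{e:miss}
\exp\Big(-\frac LM|N_G(w)\cap U|\Big)\leq e^{2-L}\leq\frac{8}{dM^4}.
\end{equation}
As $M<d$, every vertex has a neighbour outside $U$. So if $D\subseteq U$ is a total dominating set of $G$, then colouring $D$ and $V(G)\setminus D$ properly with disjoint sets of colours gives a dynamic colouring. This is Alishahi's observation \cite{A11}, and it yields
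\begin{equation}\label{e:recolour}
\max\{\gamma(G),\ \chi_2(G)-\chi(G)\}\leq\chi(G[D]).
\end{equation}

We first show how to save a single colour.

\begin{lemma}\label{l:saveone}
If $n=\chi(G)$ is sufficiently large and $d\leq\big(\frac n{20\log n}\big)^n$, then $G$ has a total dominating set $D\subseteq U$ with $\chi(G[D])\leq n-1$.
\end{lemma}
\begin{proof}
The bound on $d$ gives $M\leq n^5$ and $L\leq(n-1)\log\frac n{20\log n}+22\log n$. Hence
\[
(n-1)e^{-L/(n-1)}\geq(20-o(1))\log n\geq3\log M .
\]
Partition $U$ into independent sets $V_1,\dots,V_n$, and put each vertex of $U$ into $D$ independently with probability $1-e^{-L/M}$.

For $w\in V(G)$, let $B_w$ be the event that $D$ misses $N_G(w)$. By \eqref{e:miss}, $\Prob(B_w)\leq8/(dM^4)$. For $v\in V_n$, let $A_v$ be the event that $D$ meets $N_G(v)\cap V_i$ for every $i\in[n-1]$. These sets are disjoint and their sizes $d_i$ sum to at most $M$, so by convexity
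\[
\Prob(A_v)=\prod_{i=1}^{n-1}\big(1-e^{-Ld_i/M}\big)\leq\exp\big(-(n-1)e^{-L/(n-1)}\big)\leq M^{-3}.
\]
Each event involves at most $M$ vertices of $U$. The events involving a given vertex have total probability at most $M^{-2}+8M^{-4}\leq1/(4M)$. By Lemma~\ref{l:lll} we may choose $D$ so that none occurs.

Then $D$ is a total dominating set. Give $D\cap V_i$ the colour $i$ for $i\in[n-1]$. Each vertex of the independent set $D\cap V_n$ misses one of these colours on its neighbours in $D$, and can be given that colour.
\end{proof}

For Theorem~\ref{t:gap} we sample about $L$ vertices from each neighbourhood and colour them with about $L$ colours. Independent sampling would produce fluctuations of order $\sqrt L$ in the degrees, which is more than we can afford. Where a neighbourhood is far from complete, they are outweighed by colours that repeat in it. Where it is nearly complete, we suppress them by sampling a fixed number of times. This division into sparse and dense neighbourhoods, and the use of a random partial colouring to create repeats, are adapted from Reed \cite{R98} and Molloy and Reed \cite{MR02}.

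By Lemma~\ref{l:regular}, $G[U]$ is an induced subgraph of an $M$-regular graph $F$. In the next two lemmas $N(v)$ denotes the neighbourhood in $F$. For $Z\subseteq V(F)$ let $\partial Z$ be the number of edges of $F$ with exactly one end in $Z$, and let
\[
\sigma_v:=\partial N(v)/M^2 .
\]
Summing degrees over $N(v)$ gives $\partial N(v)=M^2-2|E(F[N(v)])|$. Thus $\sigma_v$ is the probability that two independent uniformly random vertices of $N(v)$ are not adjacent, where no vertex is adjacent to itself.

\begin{lemma}\label{l:cells}
$V(F)$ can be partitioned into sets of size at most $M$, called cells, so that for every $v\in V(F)$ some cell $K$ satisfies $|N(v)\setminus K|\leq12\sigma_vM$.
\end{lemma}
\begin{proof}
Let $Z$ be either $N(v)\cap N(w)$ or $N(v)\setminus N(w)$. Then $\partial Z\leq\partial N(v)+\partial N(w)$. If $|Z|\leq M/2$, then also $\partial Z\geq|Z|M/2$. Therefore
\begin{equation}\label{e:dichotomy}
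|Z|\leq M/2\quad\Longrightarrow\quad|Z|\leq2(\sigma_v+\sigma_w)M .
\end{equation}

Go through the vertices with $\sigma_v<1/12$ in non-decreasing order of $\sigma_v$. Call $v$ a \emph{centre} if $|N(v)\cap N(w)|\leq M/2$ for every earlier centre $w$. By \eqref{e:dichotomy}, two distinct centres have fewer than $M/3$ common neighbours. Hence the sets
\[
K_w:=\{u\in N(w):|N(u)\cap N(w)|\geq2M/3\},\qquad w\text{ a centre},
\]
are pairwise disjoint. We take these as cells, and make every other vertex a cell on its own. Each vertex of $N(w)\setminus K_w$ sends more than $M/3$ edges out of $N(w)$, so $|N(w)\setminus K_w|\leq3\sigma_wM$.

If $\sigma_v\geq1/12$, then any cell has the required property. Otherwise there is a centre $w$, possibly $v$ itself, with $\sigma_w\leq\sigma_v$ and $|N(v)\setminus N(w)|<M/2$. By \eqref{e:dichotomy}, $|N(v)\setminus K_w|\leq4\sigma_vM+3\sigma_vM$.
\end{proof}

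\begin{lemma}\label{l:log}
$G$ has a total dominating set $D\subseteq U$ with $\chi(G[D])\leq\log d+O(\log\log d)$.
\end{lemma}
\begin{proof}
Let $h:=\lceil40000\log M\rceil$. We shall use $L+2h$ colours.

Independently for each cell $K$, perform the following experiment. Make an infinite sequence of independent \emph{draws}, each of which lands on any given vertex of $K$ with probability $1/M$ and is blank with probability $1-|K|/M$. The non-blank draws among the first $L$ are called \emph{tokens}. Next take an independent Poisson variable $P_K$ with mean $L/2$, and \emph{mark} each of the first $P_K$ draws with an independent uniformly random colour from $[L]$. Two draws are \emph{adjacent} if they land on adjacent vertices of $F$.

Fix $v\in V(F)$, and let $X_v$ be the number of tokens on $N(v)$. The numbers $p_K:=|N(v)\cap K|/M$ sum to $1$, and by Lemma~\ref{l:cells} one of them is at least $1-12\sigma_v$. So $X_v$ is a sum of independent $\{0,1\}$-valued variables, with mean $L$ and variance
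\[
L\Big(1-\sum_Kp_K^2\Big)\leq24\sigma_vL .
\]

Say that a colour $c\in[L]$ is \emph{repeated at $v$} if exactly two draws marked $c$ land on $N(v)$, and neither is adjacent to any draw marked $c$. Let $R_v$ be the number of colours repeated at $v$. By the splitting property of the Poisson distribution, the numbers of draws marked $c$ that land on $u$, for $(u,c)\in V(F)\times[L]$, are independent Poisson variables with mean $1/(2M)$. In particular, different colours are repeated at $v$ independently.

Exactly two draws marked $c$ land on $N(v)$ with probability $e^{-1/2}/8$. Given this, their positions $y,z$ are independent and uniform in $N(v)$, so they are non-adjacent with probability $\sigma_v$. Given also $y$ and $z$, the set $(N(y)\cup N(z))\setminus N(v)$ receives no draw marked $c$ with probability at least $e^{-1}$. Since $e^{-3/2}/8>1/40$, the variable $R_v$ stochastically dominates a binomial variable with parameters $L$ and $\sigma_v/40$.

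Let $x:=\sigma_vL/80+h$, so that $48\sigma_vL+x\leq4000x$. By \eqref{e:bernstein}, each of the events $X_v\geq L+x$ and $R_v\leq\sigma_vL/40-x$ has probability at most $e^{-x/4000}\leq M^{-10}$. Hence the event $A_v$ that $X_v-R_v\geq L+2h$ satisfies
\[
\Prob(A_v)\leq2M^{-10}.
\]

There are two further kinds of bad event. For $w\in V(G)$, let $B_w$ be the event that there is no token on $N_G(w)\cap U$. By \eqref{e:miss},
\[
\Prob(B_w)=\prod_K\Big(1-\frac{|N_G(w)\cap U\cap K|}M\Big)^L\leq\frac8{dM^4}.
\]
For a cell $K$, let $E_K$ be the event that $P_K>L$. Markov's inequality applied to $2^{P_K}$ gives $\Prob(E_K)\leq e^{L/2}2^{-L}\leq e^{-L/6}$.

We apply Lemma~\ref{l:lll} with one variable for each cell. The event $A_v$ is determined by the cells meeting the ball of radius $2$ about $v$ in $F$, and $B_w$ by the cells meeting $N_G(w)\cap U$, so we may take $a=2M^2$. A given cell is involved in at most $2M^3$ events $A_v$, at most $Md$ events $B_w$ and one event $E_K$. Their probabilities sum to at most
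\[
4M^{-7}+8M^{-3}+e^{-L/6}\leq\frac1{8M^2}.
\]
So there is an outcome in which no bad event occurs.

In this outcome all marked non-blank draws are tokens. Colour each marked token with its mark, unless it is adjacent to a token with the same mark. For each colour repeated at $v$, two tokens on $N(v)$ now have that colour. However this partial colouring is extended, the tokens on $N(v)$ will therefore use at most $X_v-R_v<L+2h$ colours. Thus we can extend it greedily to all tokens, using colours from $[L+2h]$, so that adjacent tokens have different colours.

Let $D$ be the set of vertices of $U$ that carry a token, and give each of them the colour of one of its tokens. This colours $G[D]$ properly. Since no $B_w$ occurs, $D$ is a total dominating set of $G$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{t:gap}, \ref{t:degree} and \ref{t:gamma}]
Let $d$ be large, and put $n:=\lceil(\log d)^2\rceil$ and $t:=\lfloor\log d-9\log\log d\rfloor$. Then
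\[
\Big(\frac n{n-t}\Big)^n\leq\exp\Big(t+\frac{t^2}{n-t}\Big)\leq e^{t+2}\leq\frac{e^2d}{(\log d)^9},
\]
so \eqref{e:d} holds. By Lemmas \ref{l:dynamic} and \ref{l:gamma}, there is a $d$-regular graph for which both $\chi_2-\chi$ and $\gamma$ are at least $t+1>\log d-9\log\log d$. The matching upper bounds follow from Lemma~\ref{l:log} and \eqref{e:recolour}. This proves Theorem~\ref{t:gap} and the first part of Theorem~\ref{t:gamma}.

Now let $n\geq2$ be arbitrary and $t:=n-1$. Then \eqref{e:d} holds for all $d\geq3n^{n+4}$, and Section~\ref{s:construction} gives a $d$-regular graph with $\chi=\gamma=n$ and $\chi_2\geq2n$. Equality holds by Alishahi's bound $\chi_2\leq2\chi$ for regular graphs \cite{A11}.

Conversely, a $d$-regular graph with chromatic number $n$ has $d\geq n-1$, so $d$ is large when $n$ is. If moreover $d\leq(\frac n{20\log n})^n$, then Lemma~\ref{l:saveone} and \eqref{e:recolour} give $\chi_2\leq2n-1$ and $\gamma\leq n-1$. This proves Theorem~\ref{t:degree} and the second part of Theorem~\ref{t:gamma}.
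\end{proof}

\begin{proof}[Proof of Theorem \ref{t:r}]
Choose $\eta\in(0,1/5)$ such that $1/\eta$ is an integer and $(1+\eta)/(1-5\eta)<1+\varepsilon$, and let $b:=6/\eta^3$. Let $q$ be the least multiple of $1/\eta$ with
\[
\eta q\geq r\qquad\text{and}\qquad(1-5\eta)bq\geq\log d .
\]
In this proof we take $L:=bq$ and $M:=\max\{\lceil(\log d)^4\rceil,L\}$, so that $M\leq(bq)^4$. If $C$ is large enough in terms of $\eta$ and $\varepsilon$, then $d$ and $q$ are as large as we need, $M<d$, and
\[
(1+\eta)L\leq\max\{(1+\varepsilon)\log d,\;Cr\}.
\]

Take $U$ as in Lemma~\ref{l:thin} and order it linearly. Independently for each $u\in U$, give $u$ at most one label from $[q]$, each label having probability $b/M$. A label is \emph{blocked at $u$} if at least $(1+\eta)b$ earlier neighbours of $u$ in $U$ have that label. Let $D_g$ be the set of vertices with label $g$ at which $g$ is not blocked. Greedy colouring gives $\chi(G[D_g])\leq(1+\eta)b$.

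It suffices to find a labelling for which every neighbourhood in $G$ meets at least $r$ of the disjoint sets $D_1,\dots,D_q$. Indeed, starting from a proper $\chi(G)$-colouring and recolouring each $D_g$ with its own new colours then gives an $r$-dynamic colouring with at most $\chi(G)+(1+\eta)L$ colours.

For $u\in U$, let $A_u$ be the event that at least $\eta q$ labels are blocked at $u$. For a fixed set of $\eta q$ labels, the number of earlier neighbours of $u$ with one of these labels has mean at most $\eta L$. If all these labels are blocked, then this number is at least $(1+\eta)\eta L$. So by \eqref{e:bernstein},
\[
\Prob(A_u)\leq2^qe^{-\eta^3L/3}=2^qe^{-2q}\leq e^{-q}.
\]

For $w\in V(G)$, let $B_w$ be the event that $N_G(w)$ meets fewer than $r$ of the sets $D_g$ while no $A_u$ with $u\in N_G(w)\cap U$ occurs. If $B_w$ occurs, then there is a set $R$ of $\eta q$ labels such that $N_G(w)$ misses $D_g$ for all $g\notin R$. Fix $R$ and reveal the labels in order. The event $A_u$ is decided before the label of $u$ is revealed. If it does not occur, then with conditional probability at least $(1-2\eta)L/M$ the vertex $u$ receives a label which is neither blocked at $u$ nor in $R$. Summing over $R$, and using $q\leq\eta L$ and $1/\log d\leq\eta$, we obtain
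\[
\Prob(B_w)\leq2^q\exp\Big(-(1-2\eta)\Big(1-\frac1{\log d}\Big)L\Big)\leq e^{-(1-4\eta)L}\leq\frac{e^{-q}}d .
\]

Each event is determined by the labels of at most $2M^2$ vertices. Each vertex is involved in at most $M$ events $A_u$ and at most $(M+1)d$ events $B_w$. Their probabilities sum to at most $(2M+1)e^{-q}$, which is at most $1/(8M^2)$ since $M\leq(bq)^4$ and $q$ is large. Lemma~\ref{l:lll} gives the required labelling.
\end{proof}

Finally, one may prescribe both the degree and the chromatic number. Let $f(n,d)$ be the maximum of $\chi_2(G)-n$ over $d$-regular graphs with $\chi(G)=n$.

\begin{corollary}
If $d\to\infty$ and $2\leq n\leq d^{o(1)}$, then
\[
(1-o(1))\,n\big(1-d^{-1/n}\big)\leq f(n,d)\leq(1+o(1))\min\{n,\log d\}.
\]
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{t:gap} and $\chi_2\leq2\chi$. For the lower bound, let $z:=(d-n^5)/(2n^4)=d^{1-o(1)}$ and $t:=\lfloor n(1-z^{-1/n})\rfloor$. Then \eqref{e:d} holds. By Lemma~\ref{l:dynamic} and the concavity of $x\mapsto1-e^{-x}$,
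\[
f(n,d)\geq t+1\geq n\big(1-z^{-1/n}\big)\geq\frac{\log z}{\log d}\,n\big(1-d^{-1/n}\big).\qedhere
\]
\end{proof}

These bounds agree asymptotically when $n/\log d$ tends to $0$ or to infinity, and their ratio is never more than $e/(e-1)+o(1)$. We do not know whether the lower bound is asymptotically exact when $n=\Theta(\log d)$.

\end{document}
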